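\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The primes contain generalized polynomial progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q_1,\dots,q_k$ be integer-valued admissible generalized polynomials with arbitrary real coefficients. We show that every relatively dense set of primes up to $X$ contains a progression $a,a+q_1(n),\dots,a+q_k(n)$, with $n$ bounded by a power of $\log X$. This extends the theorems of Green--Tao and Tao--Ziegler to generalized polynomials. We deduce it from a form of the Tao--Ziegler theorem that is uniform over all integer polynomials with zero constant term and coefficients up to $X^{1-\ve}$. We also obtain approximate real polynomial progressions in the primes, and show that recurrence along an unrestricted generalized polynomial cannot be tested on tori and need not pass to the primes.
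\end{abstract}

\section{Introduction}

The polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL} says that if $P_1,\dots,P_k\in\Z[t]$ vanish at $0$, then every set of integers of positive upper density contains a progression $a,a+P_1(t),\dots,a+P_k(t)$ with $t\ge1$. Green and Tao \cite{GT} proved the linear case for relatively dense subsets of the primes. Tao and Ziegler proved the general case \cite{TZ1}, and later showed that $t$ can be taken polylogarithmic \cite{TZ2}. The purpose of this paper is to prove such a theorem for generalized polynomials.

The class $GP$ of \emph{generalized polynomials} is the smallest ring of maps $\Z\to\R$ that contains the real polynomials and is closed under the integer part $\fl{\cdot}$. The counterpart of having zero constant term is admissibility \cite{BHM}. The class $GP_{ad}$ of \emph{admissible} generalized polynomials is the smallest ideal of $GP$ that contains the map $n\mapsto n$ and is closed under $q\mapsto\fl{q+\beta}$ for every $0<\beta<1$. For example,
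\[
\fl{\pi n^2+\tfrac12},\qquad n\fl{\sqrt2n},\qquad \fl{\sqrt3\,n\fl{\sqrt5n^2}+\tfrac13}
\]
are admissible, and so is $nu(n)$ for every $u\in GP$.

In sets of positive density, the Szemer\'edi theorem for admissible generalized polynomials is known; see \cite{Mc,BM,ZK}. Bergelson, H\aa land Knutson and Son \cite{BHS} studied the \emph{adequate} generalized polynomials, those with $|q(n)|\to\infty$ off a set of density zero. They extended Weyl's equidistribution theorem to this class and characterized averaging recurrence along $q(n)$ and along $q(p)$, $p$ prime. There the primes serve as arguments, and the configurations are found in dense sets. Here the configurations lie inside the primes. We know of no earlier result of this kind even for three-term progressions with difference $n\fl{\sqrt2n}$.

Write $[N]=\{1,\dots,N\}$. Call a set $E$ of primes in $[X]$ \emph{$\delta$-dense} if $|E|\ge\delta X/\log X$. Call $J\subset\N$ \emph{thin} if $|J\cap[N]|=O(N^{1-c})$ for some $c>0$.

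\medskip\noindent{\bf Theorem A.} \emph{Let $q_1,\dots,q_k\in GP_{ad}$ be integer-valued and let $J$ be thin. There is $L$ such that, for every $\delta>0$, every sufficiently large $X$ and every $\delta$-dense set $E$ of primes in $[X]$, there is $n\in\N\setminus J$ with $n\le(\log X)^L$ for which
\[
\{a,\ a+q_1(n),\ \dots,\ a+q_k(n)\}\subset E
\]
holds for at least $X/(\log X)^{k+1}$ values of $a$.}
\medskip

No Diophantine condition is imposed on the coefficients. The set $J$ allows us to exclude degenerate progressions: if $0,q_1(n),\dots,q_k(n)$ are distinct for all $n$ outside a thin set, for instance for all large $n$, we obtain $k+1$ distinct primes. A power of $\log X$ in the bound for $n$ is needed already for arithmetic progressions \cite{TZ2}.

\begin{ex}
Every set of primes of positive relative upper density contains, for infinitely many $n$:
\begin{enumerate}
\item a $k$-term arithmetic progression with difference $n\fl{\alpha n}$, for any given $k$ and $\alpha\ne0$;
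\item a progression $a,\ a+n,\ a+\fl{\sqrt2n+\frac12},\ a+n\fl{\pi n},\ a+n\fl{en\fl{\sqrt3n}}$.
\end{enumerate}
\end{ex}

Admissibility can be dropped if one passes to differences.

\medskip\noindent{\bf Theorem A$'$.} \emph{For arbitrary integer-valued $q_1,\dots,q_k\in GP$, Theorem A holds with $q_i(n)$ replaced by $q_i(n)-q_i(n')$, for some $n'<n\le(\log X)^L$ in $\N\setminus J$.}
\medskip

A generalized polynomial agrees with a conventional polynomial on suitable long progressions. The coefficients of that polynomial are, however, much larger than the length of the progression. Theorems about fixed polynomials, such as those in \cite{TZ1,TZ2,LW,LMPP,MTW}, therefore do not apply. We need the following uniform result.

\medskip\noindent{\bf Theorem B} [cf.\ Theorem \ref{sifted}]. \emph{For $k,d\in\N$ there is $L$ with the following property. Let $\delta,\ve\in(0,1)$, let $X\ge X_0(k,d,\delta,\ve)$, and let $E$ be a $\delta$-dense set of primes in $[X]$. Let $P_1,\dots,P_k\in\Z[t]$ have degree at most $d$, zero constant term, and coefficients of absolute value at most $V$, where $1\le V\le X^{1-\ve}$. Then for some $1\le t\le V^\ve(\log X)^L$ we have
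\[
\{a,\ a+P_1(t),\ \dots,\ a+P_k(t)\}\subset E
\]
for at least $X/(\log X)^{k+1}$ values of $a$. One may require that distinct polynomials among $0,P_1,\dots,P_k$ take distinct values at $t$.}
\medskip

Theorem B also produces real polynomial progressions, with an absolute error that tends to zero at a power rate.

\medskip\noindent{\bf Theorem C.} \emph{For $k,d\in\N$ there is $c>0$ with the following property. Let $X\ge X_0(k,d,\delta)$, let $E$ be a $\delta$-dense set of primes in $[X]$, and let $p_1,\dots,p_k\in\R[t]$ have degree at most $d$, zero constant term, and coefficients of absolute value at most $X^{1/4}$. Then there are $a_0,\dots,a_k\in E$ and an integer $n\ge X^c$ such that}
\[
|a_i-a_0-p_i(n)|\le X^{-c}\qquad(1\le i\le k).
\]

For example, let $A$ be a real matrix whose kernel contains $(1,\dots,1)$ and a vector $(v_0,\dots,v_k)$ with distinct coordinates. Taking $p_i(n)=(v_i-v_0)n$, we find distinct $a_0,\dots,a_k\in E$ with $|A(a_0,\dots,a_k)|\ll_A X^{-c}$. For linear inequalities with algebraic coefficients in the full set of primes, Walker \cite{Wa} has asymptotic formulas.

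The authors of \cite{BHS} raise the problem of extending the local criterion for polynomial recurrence to adequate generalized polynomials. They do this for averaging recurrence, using toral translations. Our last result shows that for plain recurrence the values of such a function can be arbitrary.

\medskip\noindent{\bf Theorem D.} \emph{Every nonempty set of positive even integers is the set of even values of an integer-valued adequate generalized polynomial. In particular, there are such generalized polynomials $q,q'$ for which}
\begin{enumerate}
\item[(i)] \emph{$q(\Z)$ is good for recurrence for every toral translation, but is not a set of recurrence;}
\item[(ii)] \emph{every set of positive upper density contains arbitrarily long arithmetic progressions with difference in $q'(\Z)$, but some set of primes of relative density $1$ has no difference in $q'(\Z)$.}
\end{enumerate}

\begin{rem}
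We do not determine all families of generalized polynomials that occur in dense sets of primes. In particular, when Liouville coefficients are present, an adequate $q_i-q_j$ may vanish on a set that is not thin. In that case Theorem A does not guarantee that the primes are distinct.
\end{rem}

The proof of Theorem B follows the transference scheme of \cite{GT}. We use the minimax proof of the dense model theorem \cite{Go,RTTV}, with cut-type test functions as in \cite{Zh}, and the densification method of Conlon, Fox and Zhao \cite{CFZ}, which was applied to polynomials in \cite{TZ2}. The main outside input, apart from \cite{BL}, is an estimate of Kravitz, Kuca and Leng \cite{KKL} for \emph{bounded} functions. We are able to use it as it stands, with no weighted PET induction, because we leave two ranges of primes out of the sieve. This costs only a constant factor in density. In return we get a chain of majorants $1,\nu_1,\nu_2$ in which the correlations of $\nu_j$ match those of $\nu_{j-1}$ up to a large negative power of $\sup\nu_j$.

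Section 2 reduces generalized polynomials to conventional ones. Section 3 contains the relative Szemer\'edi theorem, and Section 4 the sieve and the proof of Theorem B. Theorems A, A$'$ and C are deduced in Section 5, and Theorem D is proved in Section 6.

\section{Generalized polynomials along arithmetic progressions}

We write $\|\cdot\|$ for the distance to the nearest integer and $\{\cdot\}$ for the fractional part. We need the following classical result; see \cite{Sc}, and \cite{Ma} for sharper exponents.

\begin{thm}\label{schmidt}
For $l,d\in\N$ there is $C_0$ such that, for all real $\alpha_{ij}$ $(i\in[l],\ j\in[d])$ and all $0<\eta\le\frac12$, some positive integer $h\le\eta^{-C_0}$ satisfies $\|\alpha_{ij}h^j\|\le\eta$ for all $i,j$.
\end{thm}

\begin{ex}
Let $q(n)=n\fl{\alpha n}$, and suppose that $\alpha h=b+\xi$ with $b\in\Z$ and $|\xi|T<1$. On $[T]$, the function $q(ht)$ equals $hbt^2$ if $\xi\ge0$, and $hbt^2-ht$ if $\xi<0$.
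\end{ex}

The next proposition shows that this behavior is general. Related qualitative statements along IP-sets appear in \cite{BHM}, and Theorem \ref{schmidt} is iterated in a similar way for nilsequences in \cite{LSS}.

\begin{prop}\label{lin}
Let $q_1,\dots,q_k\in GP$ be integer-valued. There are $d,C\in\N$ such that, for all integers $n\ge1$ and $T\ge2$, one can find $h\in[T^C]$ and $P_1,\dots,P_k\in\Z[t]$ of degree at most $d$ with
\[
q_i(nht)=P_i(t)\qquad(t\in[T],\ i\in[k]),
\]
and with $P_i(0)=0$ whenever $q_i$ is admissible.
\end{prop}

\begin{proof}
Include the $q_i$ in a list $v_1,\dots,v_l$ in which each term is a polynomial, a sum or product of two earlier terms, or $\fl{v+\beta}$ with $v$ an earlier term and $0\le\beta<1$. We can do this and mark some terms so that every admissible $q_i$ is marked, and each marked term is one of the following: the identity map, a sum of earlier marked terms, a product of earlier terms with a marked factor, or $\fl{v+\beta}$ with $v$ earlier and marked and $\beta>0$.

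We first prove the assertion for $v_1,\dots,v_l$ with real polynomials, those attached to marked terms having zero constant term. We use induction on $l$. Only the case $v_l=\fl{v+\beta}$ needs an argument. Let $d$ be the degree bound for the earlier terms. Put $\theta=\min(\beta,1-\beta)$ if $\beta>0$ and $\theta=\frac12$ otherwise, and let
\[
S=T^{2d+1},\qquad \eta=\frac{\theta}{2dS^d},\qquad T'=\lceil S\eta^{-C_0}\rceil .
\]
The induction hypothesis with length $T'$ gives $h_1\le T^{O(1)}$ such that all earlier terms are polynomial along $nh_1t$, $t\in[T']$. Say $v(nh_1t)=\sum_{j=0}^d\alpha_jt^j$. Choose $h_2\le\eta^{-C_0}$ with $\|\alpha_jh_2^j\|\le\eta$ for $j\in[d]$. Then
\[
v(nh_1h_2t)+\beta=R(t)+e(t)\qquad(t\in[S]),
\]
where $R\in t\Z[t]$, and $e$ is a real polynomial of degree at most $d$ with $|e(t)-\alpha_0-\beta|\le\theta/2$ for all real $t\in[0,S]$.

If $v_l$ is marked, then $\alpha_0=0$ and $0<e<1$ on $[0,S]$, so $h=h_1h_2$ works. In general, $e$ takes at most one integer value on $[0,S]$, and unless $e$ is constant it does so at most $d$ times. Hence $\fl e$ is constant on one of the disjoint intervals $[T^{2j},T^{2j+1}]$, $0\le j\le d$. Then $h=h_1h_2T^{2j}$ works for $v_l$. It also works for the earlier terms, since $h_2S\le T'$.

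Finally, apply what we have proved with length $(d+1)!\,T$. The polynomial $P_i$ attached to $q_i$ takes integer values at $d+1$ consecutive integers. So $P_i(0)\in\Z$ and $d!P_i\in\Z[t]$, which gives $P_i(d!\,t)\in\Z[t]$. Replace $h$ by $d!\,h$.
\end{proof}

\section{A relative polynomial Szemer\'edi theorem}

In this section $k,d\ge1$ are fixed. The polynomials $P_0=0,P_1,\dots,P_k\in t\Z[t]$ are distinct, of degree at most $d$, with coefficients of absolute value at most $V$. The positive integers $V,T,N$ satisfy
\begin{equation}\label{size}
VT^{d+1}\le N .
\end{equation}
We write $\E$ for averages, and put $\ip uv=\E_{a\in[N]}u(a)v(a)$ and $\|u\|_1=\ip1{|u|}$. For a tuple $\mathbf u=(u_0,\dots,u_k)$ of real functions supported on $[N]$, let
\[
\Lambda(\mathbf u)=\E_{a\in[N]}\E_{t\in[T]}\prod_{l=0}^ku_l(a+P_l(t)),\qquad
\cD_i\mathbf u(a)=\E_{t\in[T]}\prod_{l\ne i}u_l(a+P_l(t)-P_i(t)).
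\]
Thus $\Lambda(\mathbf u)=\ip{u_i}{\cD_i\mathbf u}$ for every $i$. By a \emph{dual function} we mean a function $\cD_i\mathbf u$ with all $|u_l|\le1$.

\begin{thm}\label{rel}
There are $m,C\in\N$, depending only on $k$ and $d$, such that for every $\delta>0$ there are $c,B_0>0$, depending only on $k,d,\delta$, with the following property. Let $B_0\le B_1\le B_2\le T^{1/C}$, let $\nu_0=1$, and let $\nu_j:\Z\to[0,B_j]$ for $j=1,2$. Assume that
\begin{equation}\label{H}
\Bigl|\E_{a\in[N]}\prod_{i=1}^l\nu_{j_i}(a+h_i)-\E_{a\in[N]}\prod_{i=1}^l\nu_{\min(j_i,\,j-1)}(a+h_i)\Bigr|\le B_j^{-C}
\end{equation}
whenever $j\in\{1,2\}$, $l\le m$, $0\le j_1,\dots,j_l\le j$, and $h_1,\dots,h_l$ are distinct integers with $|h_i|\le VT^{d+1}$. Then $\Lambda(f,\dots,f)\ge c$ for every $f$ supported on $[N]$ with $0\le f\le\nu_2$ and $\ip f1\ge\delta$.
\end{thm}

\subsection{Auxiliary lemmas for bounded functions}

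We begin with the dense case. The averaging argument is a standard one; compare \cite{TZ1}.

\begin{lemma}\label{dense}
For $\delta>0$ there is $c_0=c_0(k,d,\delta)>0$ such that, if $T\ge1/c_0$, then $\Lambda(g,\dots,g)\ge c_0$ for every $g:[N]\to[0,1]$ with $\ip g1\ge\delta$.
\end{lemma}

\begin{proof}
Write $P_i(t)=\sum_{j=1}^d\beta_{ij}t^j$. Let $e_{ij}$ be the standard basis of $\Z^{kd}$, and put $\mathbf p_i(r)=\sum_jr^je_{ij}$. By the multidimensional theorem of \cite{BL}, there is $S=S(k,d,\delta)$ such that every subset of $[S]^{kd}$ of density at least $\delta/4$ contains $x,x+\mathbf p_1(r),\dots,x+\mathbf p_k(r)$ for some $x$ and some $r\in[S]$.

For $a\in[N]$ and $1\le\tau\le T/S$, let $\pi(x)=a+\sum_{i,j}x_{ij}\beta_{ij}\tau^j$. Then
\[
\pi(x+\mathbf p_i(r))=\pi(x)+P_i(r\tau).
\]
For $T$ large, \eqref{size} gives $|\pi(x)-a|\le\delta N/4$ on $[S]^{kd}$, so $\E_a\E_xg(\pi(x))\ge3\delta/4$. Hence for each $\tau$ there are at least $\delta N/4$ values of $a$ with $\E_xg(\pi(x))\ge\delta/2$. For such $a$, the set where $g\circ\pi\ge\delta/4$ has density at least $\delta/4$. This gives a pair $(a',t)=(\pi(x),r\tau)$ with $\prod_lg(a'+P_l(t))\ge(\delta/4)^{k+1}$. Each pair $(a',t)$ arises from at most $S^{kd+1}$ pairs $(a,\tau)$, and the lemma follows.
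\end{proof}

The following is the one-dimensional case of \cite[Theorem 1.6]{KKL}. The integers $Q_j$ are the leading coefficients of the polynomials $P_i-P_l$, $l\ne i$, each repeated a bounded number of times.

\begin{thm}[Kravitz--Kuca--Leng]\label{kkl}
There are $s_0,C_1\in\N$, depending only on $k$ and $d$, for which the following holds. For each $0\le i\le k$ there are nonzero integers $Q_1,\dots,Q_{s_0}$ with $|Q_j|\le2V$, and intervals $I_1,\dots,I_{s_0}$ of at least $T$ integers, determined by $i$, $T$ and the polynomials. If $0<\ve\le\frac12$, $T\ge\ve^{-C_1}$, all $|u_l|\le1_{[N]}$, and $|\Lambda(\mathbf u)|\ge\ve$, then
\[
\E_{a\in[N]}\E_y\prod_{\omega\in\{0,1\}^{s_0}}u_i\Bigl(a+\sum_j\omega_jQ_jy_j\Bigr)\ge\ve^{C_1}.
\]
Here the $y_j$ are independent, and $y_j$ is the difference of two independent uniform elements of $I_j$.
\end{thm}

Join the $k+1$ lists into a single list $Q_1,\dots,Q_s$, where $s=(k+1)s_0$. Put $H=\fl{T^{1/2}}$, and write $Qx=\sum_jQ_jx_j$ for $x\in[H]^s$. A \emph{cut product} is a function $\prod_{j=1}^sb_j(x)$ on $[H]^s$ in which $|b_j|\le1$ and $b_j$ does not depend on $x_j$.

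For $K\in\N$, let $\cC_K$ be the set of all $\phi:\Z\to[-1,1]$ such that, for each $a\in\Z$, the function $x\mapsto\phi(a+Qx)$ is uniformly within $2sKT^{-1/2}$ of a convex combination of cut products. The set $\cC_K$ is convex, symmetric and compact in the product topology, and it contains $1$. Products of cut products are cut products, so
\begin{equation}\label{alg}
\cC_K\cdot\cC_{K'}\subset\cC_{K+K'}.
\end{equation}

\begin{lemma}\label{struct}
Let $0<\ve\le\frac12$ and $T\ge\ve^{-C_1}$.
\begin{enumerate}
\item[(i)] If all $|u_l|\le1_{[N]}$ and $|\Lambda(\mathbf u)|\ge\ve$, then for each $i$ some $\phi\in\cC_1$ satisfies $\ip{u_i}\phi\ge\ve^{C_1}$.
\item[(ii)] For each dual function $\psi$ there is $\phi\in\cC_1$ with $\|\psi-\ve^{-C_1}\phi\|_1\le\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Using the part of the list that belongs to $i$, put
\[
\phi(a)=\E_y\prod_{\omega\ne0}u_i\Bigl(a+\sum_j\omega_jQ_jy_j\Bigr).
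\]
Theorem \ref{kkl} gives $\ip{u_i}\phi\ge\ve^{C_1}$. In the formula for $\phi(a+Qx)$, replace every $y_j$ by $y_j-x_j$. This changes the value by at most $2sH/T$. Afterwards, a factor with $\omega_j=1$ does not depend on $x_j$. So for each $y$ the product is a cut product, and $\phi\in\cC_1$.

(ii) If not, separation gives $u$ with $|u|\le1_{[N]}$ and
\[
\ip u\psi>\ve+\ve^{-C_1}\max_{\phi\in\cC_1}\ip u\phi .
\]
The maximum is nonnegative, so $\ip u\psi>\ve$. By (i), the maximum is then at least $\ve^{C_1}$. Thus $\ip u\psi>1$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{rel}}

Put
\[
m=\max(2^s,3k+1),\qquad \kappa=2^{-s-1}(C_1+1)^{-2},\qquad C=(3k+1)/\kappa .
\]
It suffices to consider a sequence of data satisfying the hypotheses with $B_1\to\infty$, and to prove that $\liminf\Lambda(f,\dots,f)\ge c_0(k,d,\delta/2)$. All functions below may vary along the sequence, implied constants may not, and $o(1)$ refers to the sequence.

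Let $\mu_j=\nu_0+\dots+\nu_j$. By \eqref{H}, each of the correlations appearing there equals $1+o(1)$. In particular, $\ip{\mu_2}1=3+o(1)$.

\begin{lemma}\label{quad}
Let $j\in\{1,2\}$, and let each of $\psi,\psi'$ be either a dual function or a member of $\cC_K$. Then
\[
|\ip{\nu_j-\nu_{j-1}}{\psi\psi'}|\ll_{k,d}KB_j^{-2k-1}.
\]
\end{lemma}

\begin{proof}
Write $\Delta=\nu_j-\nu_{j-1}$, $B=B_j$ and $\theta=B^{-C}$. Then $|\Delta|\le B$ and $\theta\ge1/T$.

First let $\phi\in\cC_K$. By \eqref{size} we have $|Qx|\ll N/T$, so
\[
\ip\Delta\phi=\E_{a\in[N]}\E_{x\in[H]^s}\Delta(a+Qx)\phi(a+Qx)+O(B\theta).
\]
For each $a$, replace $\phi(a+Qx)$ by a convex combination of cut products, at a cost $O(KB\theta^{1/2})$. Apply the Cauchy--Schwarz inequality once in each coordinate of $x$ to remove the cut product, and then H\"older's inequality in $a$. The remaining term is at most
\[
\Bigl(\E_{x^0,x^1\in[H]^s}\ \E_{a\in[N]}\prod_{\omega\in\{0,1\}^s}\Delta(a+Qx^\omega)\Bigr)^{1/2^s},
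\qquad x^\omega=(x_1^{\omega_1},\dots,x_s^{\omega_s}).
\]
No $Q_i$ vanishes, so the $2^s$ shifts are distinct except with probability $O(1/H)$. When they are distinct, expand the product. By \eqref{H}, all the resulting correlations are within $\theta$ of one number, and their signs sum to zero. So the inner average is $O(\theta)$. Otherwise it is at most $B^{2^s}$. Therefore
\begin{equation}\label{first}
|\ip\Delta\phi|\ll KB\theta^{2^{-s-1}}.
\end{equation}

Now suppose that $|\psi'|\le1$, that $0<\gamma\le1$, and that $|\ip\Delta{\phi\psi'}|\ll KB\theta^\gamma$ for all $\phi\in\cC_1$. Apply Lemma \ref{struct}(ii) with $\ve=\theta^{\gamma/(C_1+1)}$. For every dual function $\psi$ it gives
\[
|\ip\Delta{\psi\psi'}|\ll B\ve+\ve^{-C_1}KB\theta^\gamma\ll KB\theta^{\gamma/(C_1+1)}.
\]
By \eqref{alg} and \eqref{first}, we may use this first with $\psi'\in\cC_K$, and then with $\psi'$ a dual function. In every case we obtain the bound $O(KB\theta^\kappa)=O(KB^{-3k})$, and $3k\ge2k+1$.
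\end{proof}

Say that $u$ has \emph{level $j$} if it is supported on $[N]$ and $|u|\ll\mu_j$. A function of level $j$ also has every higher level. Say that $u$ is \emph{negligible} if $\max_{\phi\in\cC_K}|\ip u\phi|=o(1)$ for every fixed $K$.

\begin{lemma}\label{model}
Every $u$ of level $2$ has a \emph{model}: a function $\tilde u$ of level $0$ such that $u-\tilde u$ is negligible. If $0\le u\le\nu_j$ for some $j$, one can take $0\le\tilde u\le1$.
\end{lemma}

\begin{proof}
Since $u=\sum_j(u_+-u_-)\nu_j/\mu_2$, it is enough to prove the second statement. Let $K=\fl{B_1^{1/2}}$. By the minimax theorem,
\[
\min_{g:[N]\to[0,1]}\ \max_{\phi\in\cC_K}\ip{u-g}\phi
=\max_{\phi\in\cC_K}\bigl(\ip u\phi-\ip1{\phi_+}\bigr)
\le\max_{\phi\in\cC_K}\ip{\nu_j-1}{\phi_+}.
\]
For each fixed $l\ge0$, Lemma \ref{quad} and \eqref{alg} give $\ip{\nu_j-1}{\phi^l}=o(1)$, uniformly in $\phi\in\cC_K$. Approximate $y_+$ uniformly on $[-1,1]$ by polynomials, and use $\|\nu_j-1\|_1\ll1$. The right-hand side is then $o(1)$.
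\end{proof}

\begin{lemma}\label{one}
If $u$ is negligible of level $2$ and $\psi$ is a dual function, then $\ip u\psi=o(1)$.
\end{lemma}

\begin{proof}
Fix $\ve\in(0,\frac12]$ and take $\phi$ from Lemma \ref{struct}(ii). Choose a polynomial $\Pi$, depending only on $\ve$ and $C_1$, that is within $\ve$ of $\max(-1,\min(1,\ve^{-C_1}y))$ on $[-1,1]$. Put $e=\psi-\Pi(\phi)$. As $|\psi|\le1$, we have $\|e\|_1\le2\ve$ and $|e|\le3$, so $\ip1{e^2}\le6\ve$.

Expanding $e^2$ and using Lemma \ref{quad}, we get
\[
\ip{\mu_2}{e^2}=3\ip1{e^2}+o(1)\le18\ve+o(1).
\]
The Cauchy--Schwarz inequality gives $|\ip ue|\ll\ve^{1/2}+o(1)$. Also $\ip u{\Pi(\phi)}=o(1)$, since $u$ is negligible. Now let $\ve\to0$.
\end{proof}

\begin{prop}\label{count}
If $u_0,\dots,u_k$ have level $2$ and one of them is negligible, then $\Lambda(\mathbf u)=o(1)$.
\end{prop}

\begin{proof}
Let $u_l$ have level $j_l$. We use induction on $\sum_lj_l$. If this sum is $0$, the assertion follows from Lemma \ref{struct}(i).

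Otherwise choose $i$ with $j=j_i\ge1$ maximal. Let $\tilde{\mathbf u}$ be a tuple of models, and put $e=\cD_i\mathbf u-\cD_i\tilde{\mathbf u}$. The function $v=1_{[N]}\,\mu_{j-1}\operatorname{sgn}e$ has level $j-1$. By telescoping, $\ip ve$ is a sum of $k$ values of $\Lambda$. Each has $v$ in position $i$ and a negligible function $u_l-\tilde u_l$ in another position, and each has a smaller sum of levels. Hence
\begin{equation}\label{L1}
\ip{\mu_{j-1}}{|e|}=o(1).
\end{equation}

Next, $|e|\ll\Psi$, where
\[
\Psi(a)=\E_{t\in[T]}\prod_{l\ne i}\mu_2(a+P_l(t)-P_i(t)).
\]
The quantity $\ip{\mu_2}{\Psi^3}$ is an average over $t_1,t_2,t_3\in[T]$ of correlations of $3k+1$ shifts of $\mu_2$. All differences $P_l-P_{l'}$, $l\ne l'$, are nonconstant. So these shifts are distinct except for a proportion $O(1/T)$ of triples, and
\[
\ip{\mu_2}{\Psi^3}\ll1+B_2^{3k+1}/T\ll1.
\]
Together with \eqref{L1} and the Cauchy--Schwarz inequality, this gives $\ip{\mu_{j-1}}{e^2}=o(1)$.

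By the maximality of $j$, the function $e$ is a combination of two dual functions with coefficients $O(B_j^k)$. Lemma \ref{quad} therefore gives $|\ip{\nu_j-\nu_{j-1}}{e^2}|\ll1/B_j$. Since $\mu_j\le2\mu_{j-1}+(\nu_j-\nu_{j-1})$, we obtain $\ip{\mu_j}{e^2}=o(1)$, and hence $\ip{u_i}e=o(1)$. By Lemma \ref{one},
\[
\Lambda(\mathbf u)-\Lambda(\tilde{\mathbf u})=\ip{u_i}e+\ip{u_i-\tilde u_i}{\cD_i\tilde{\mathbf u}}=o(1).
\]
A model of a negligible function is negligible, so $\Lambda(\tilde{\mathbf u})=o(1)$ by the base case.
\end{proof}

To finish the proof of Theorem \ref{rel}, let $g:[N]\to[0,1]$ be a model of $f$. Then $\ip g1\ge\delta-o(1)$. By Proposition \ref{count}, telescoping and Lemma \ref{dense},
\[
\Lambda(f,\dots,f)=\Lambda(g,\dots,g)+o(1)\ge c_0(k,d,\delta/2)-o(1).
\]
This proves the theorem. \qed

\section{Proof of Theorem B}

In this section we construct the majorants. Throughout, $X$ is large and $\cL=\log X$.

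\subsection{A sieve without small primes}

Let $z\ge\cL$ be a fixed power of $\cL$, and let $R=X^\gamma$ with $0<\gamma<1$ fixed. Let $e,e'$ range over the squarefree integers up to $R$ that have no prime factor $\le z$, and put $G=\sum_e1/\varphi(e)$. Selberg's sieve \cite[Chapter 3]{HR} provides real numbers $\lambda_e$ with
\[
\lambda_1=1,\qquad|\lambda_e|\le1,\qquad\sum_{e,e'}\frac{\lambda_e\lambda_{e'}}{\operatorname{lcm}(e,e')}=\frac1G.
\]
We have
\[
\prod_{p\le z}\Bigl(1-\frac1p\Bigr)\sum_{n\le R}\frac1n\ \le\ G\ \le\prod_{z<p\le R}\Bigl(1-\frac1p\Bigr)^{-1},
\]
so $G\asymp\cL/\log\cL$. Define
\[
\sigma(n)=G\Bigl(\sum_{e\mid n}\lambda_e\Bigr)^2.
\]

\begin{lemma}\label{sieve}
For $v\in\N$ there is $C_2$, depending only on $v$, such that the following holds when $\gamma\le1/(8v)$. Let $n$ be uniform in an arithmetic progression with at least $X^{3/4}$ terms, whose difference has no prime factor exceeding $z$. Let $b_1,\dots,b_l$ be integers with $l\le v$ and $|b_i|\le X^2$. Then $\E\prod_i\sigma(n+b_i)\le\cL^{C_2}$. If the $b_i$ are distinct, then
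\[
\Bigl|\E\prod_i\sigma(n+b_i)-1\Bigr|\le\cL^{C_2}z^{-1/2}.
\]
\end{lemma}

\begin{proof}
Expand the divisor sums. With an error $O(G^vR^{2v}X^{-3/4})=O(X^{-1/3})$, we may treat the residues of $n$ modulo the primes in $(z,R]$ as independent and uniform.

In this model, $\sigma(n+b_i)$ is a function of the set $D_i$ of those primes that divide $n+b_i$. For fixed $i$, the set $D_i$ contains each $p$ independently with probability $1/p$. Hence $\sigma(n+b_i)$ has mean $1$, and its $2v$-th moment is at most
\[
G^{2v}\prod_{p\le R}\bigl(1+4^{2v}/p\bigr)\le\cL^{O_v(1)}.
\]
By H\"older's inequality, the product over $i$ has $L^2$ norm at most $\cL^{O_v(1)}$, however the sets $D_i$ are coupled. This gives the first claim.

Now let the $b_i$ be distinct, and compare $(D_1,\dots,D_l)$ with a tuple of independent sets having the same marginals. At a prime dividing no $b_i-b_j$, the two laws differ by $O(p^{-2})$ in total variation. There are $O(\cL)$ other primes, and at each of them the laws differ by $O(1/z)$. So the two tuples can be coupled to agree except with probability $O(\cL/z)$. In the independent model the product has mean $1$. The second claim now follows from the Cauchy--Schwarz inequality.
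\end{proof}

\subsection{Progressions in sifted sets}

We prove a more general form of Theorem B.

\begin{thm}\label{sifted}
For $k,d,r\in\N$ there is $L$ with the following property. Fix $\delta,\ve,\eta\in(0,1)$ and distinct integers $c_1,\dots,c_r\ge0$, and let $X$ be sufficiently large in terms of these data. Suppose that $E\subset[X]$, that $|E|\ge\delta X/\cL^r$, and that for $a\in E$ none of $a+c_1,\dots,a+c_r$ has a prime factor $\le X^\eta$. Then the conclusion of Theorem B holds for $E$, with at least $X/\cL^{r(k+1)}$ values of $a$.
\end{thm}

Theorem B is the case $r=1$, $c_1=0$, $\eta=\frac12$, after the primes up to $X^{1/2}$ have been discarded.

\begin{proof}
Removing repetitions, we may assume that $0,P_1,\dots,P_k$ are distinct; if all the $P_i$ vanish, there is nothing to prove. Replace $V$ by $\lceil\max(V,\cL)\rceil$, which only affects the value of $L$. Let $m,C$ be as in Theorem \ref{rel}.

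\emph{Parameters.} Put $\ell=m+2C+1$, and let $C_2$ be given by Lemma \ref{sieve} for $v=r\ell$. Define $\sigma$ using
\[
B=\cL^{C_2+r},\qquad z=B^{4C+2},\qquad\gamma=\min(\eta,1/(8v)).
\]
Put $B_1=(\log V)^r$, $B_2=B^2$ and $T=\lceil B_2^C\rceil$. Thus $B_1\le B$, and $B_1\to\infty$ with $X$. Also put
\[
w=(\log V)^{1/2},\qquad y=(\log V)^{rC+2},\qquad W=\prod_{p\le w}p,\qquad W_1=\prod_{y<p\le\cL^{1/2}}p,
\]
where the last product may be empty. Then $W=V^{o(1)}$ and $W_1=X^{o(1)}$. With $G_1=W_1/\varphi(W_1)$, Mertens' theorem gives
\begin{equation}\label{G1}
\frac{\log\cL}{\log y}\ll G_1\ll1+\frac{\log\cL}{\log y}.
\end{equation}
In particular $G_1\le\log V$.

Let $N=\lceil X/W\rceil$. We shall apply Theorem \ref{rel} to the integer polynomials $P_i(Wt)/W$. Their coefficients are bounded by $V'=VW^{d-1}$. We have $V'T^{d+1}\le N$ and $V'T^{d+1}\le V^{O(1)}$.

\emph{The majorants.} Fix an integer $b$ with $-W<b\le0$, and define
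\begin{align*}
\nu_1(n)&=G_1^r\prod_{j=1}^r1_{\gcd(Wn+b+c_j,\,W_1)=1},\\
\sigma^*(n)&=\prod_{j=1}^r\sigma(Wn+b+c_j),\qquad\nu_2=\nu_1\min(\sigma^*,B).
\end{align*}
Then $0\le\nu_j\le B_j$. To check \eqref{H}, let $h_1,\dots,h_l$ be distinct, with $l\le m$ and $|h_i|\le V'T^{d+1}$. Since $W\to\infty$, the $rl$ integers $Wh_i+c_j$ are distinct. They have size $V^{O(1)}$.

Let $n_p$ be the number of residue classes modulo $p$ that these integers occupy. Then $n_p=rl$ for all but $O(\log V)$ primes. As $\nu_1$ has period $W_1$,
\[
\E_{n\in[N]}\prod_i\nu_1(n+h_i)=\prod_{p\mid W_1}\frac{1-n_p/p}{(1-1/p)^{rl}}+O(X^{-1/2})=1+O\Bigl(\frac{\log V}y\Bigr).
\]
The error is $o(B_1^{-C})$, which proves \eqref{H} for $j=1$.

Next let $n$ range over the elements of $[N]$ in one residue class modulo $W_1$. Lemma \ref{sieve} applies to the progression formed by the numbers $Wn+b$, and gives
\[
\E\prod_i\sigma^*(n+h_i)=1+O(\cL^{C_2}B^{-2C-1}),\qquad\E\,\sigma^*(n+h_i)^\ell\le\cL^{C_2}.
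\]
Let $Y=\max_i\sigma^*(n+h_i)$. Truncating each factor at $B$ changes the product by at most $Y^m1_{Y>B}\le Y^\ell B^{-2C-1}$. Therefore
\[
\E\prod_i\min(\sigma^*(n+h_i),B)=1+o(B_2^{-C}).
\]
All shifts of $\nu_1$ are constant on the residue class, and the correlations of $\nu_1$ are bounded. Averaging over the classes thus proves \eqref{H} for $j=2$.

\emph{Counting.} Put $Z=(GG_1)^r$. Since $\log y\asymp\log w$, \eqref{G1} gives
\[
(\cL/\log w)^r\ll Z=o(\cL^r).
\]
Let $f_b(n)=Z\,1_E(Wn+b)$. This function is supported on $[N]$. If $Wn+b\in E$, then $\nu_1(n)=G_1^r$ and $\sigma^*(n)=G^r\le B$. Thus $f_b\le\nu_2$, and in particular $\ip{f_b}1\le2$.

Put $M=ZW/\cL^r$. Then $\sum_b\ip{f_b}1=Z|E|/N\gg M$. On the other hand, $f_b\ne0$ requires every $b+c_j$ to be coprime to $W$, and this holds for only $O(W/(\log w)^r)=O(M)$ values of $b$. So there is a constant $\delta'>0$ such that $\ip{f_b}1\ge\delta'$ for $\gg M$ values of $b$.

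For each such $b$, Theorem \ref{rel} gives $\Lambda(f_b,\dots,f_b)\gg1$. The $O(1)$ values of $\tau\in[T]$ at which two of $0,P_1(W\tau),\dots,P_k(W\tau)$ coincide contribute $O(B_2^{k+1}/T)=o(1)$. Discard them and sum over $b$. We find $\tau\in[T]$ such that, for $t=W\tau$, the number of $a$ with $\{a,a+P_1(t),\dots,a+P_k(t)\}\subset E$ is
\[
\gg MNZ^{-k-1}\gg X\cL^{-r}Z^{-k}.
\]
As $Z=o(\cL^r)$, this exceeds $X/\cL^{r(k+1)}$. Finally, $t\le WT\le V^\ve T$, and $T$ is at most a power of $\cL$ whose exponent depends only on $k,d,r$.
\end{proof}

\section{Proofs of Theorems A, A$'$ and C}

\begin{proof}[Proof of Theorems A and A$'$]
Let $d,C$ be given by Proposition \ref{lin}, and let $L_0$ be the exponent in Theorem B for $k$ and $d$. Suppose that $|J\cap[N]|\ll N^{1-c}$ with $0<c<1$. With $\cL=\log X$, put
\[
T=\lceil\cL^{L_0+1}\rceil+1,\qquad U=T^{C+1},\qquad M=U^{\lceil3/c\rceil}.
\]
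There is $n_0\in[M/U]$ such that none of $n_0,2n_0,\dots,Un_0$ lies in $J$. Indeed, the number of excluded values is at most $U|J\cap[M]|\ll M/U^2$.

By Proposition \ref{lin}, there are $h\le T^C$ and $P_i\in\Z[t]$ with $q_i(n_0ht)=P_i(t)$ on $[T]$. All the arguments $n_0ht$ lie in $[M]\setminus J$. Generalized polynomials grow at most polynomially, so interpolation at $t=1,\dots,d+1$ shows that the coefficients of $P_i$ are at most $M^{O(1)}$. Hence, for a constant $L_1\ge2$, the coefficients of both $P_i(t)$ and $P_i(t+1)-P_i(1)$ are at most $V=\cL^{L_1}$.

We use Theorem B with $\ve=1/L_1$, so the step it provides satisfies $t\le\cL^{L_0+1}\le T-1$. If the $q_i$ are admissible, then $P_i(0)=0$. We apply the theorem to the $P_i$ and take $n=n_0ht$. In general, we apply it to $P_i(t+1)-P_i(1)$ and take $n'=n_0h$ and $n=n_0h(t+1)$. In both cases $n\le M$, which is at most a fixed power of $\cL$.
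\end{proof}

\begin{proof}[Proof of Theorem C]
Write $p_i(t)=\sum_{j=1}^d\alpha_{ij}t^j$. Let $C_0$ be as in Theorem \ref{schmidt}, and choose $c>0$ with $cd(1+2C_0)<\frac14$. Put $n_0=\lceil X^c\rceil$. There are $h\le X^{2cC_0}$ and integers $\beta_{ij}$ with
\[
|\alpha_{ij}(n_0h)^j-\beta_{ij}|\le X^{-2c}.
\]
For large $X$ we have $|\beta_{ij}|\le X^{1/2}$. Apply Theorem B to $P_i(t)=\sum_j\beta_{ij}t^j$, with $V=X^{1/2}$ and $\ve=c/d$. We obtain $a_i=a_0+P_i(t)\in E$ with $t^d\le X^{c/2+o(1)}$. For $n=n_0ht$,
\[
|a_i-a_0-p_i(n)|\le dX^{-2c}t^d\le X^{-c}.\qedhere
\]
\end{proof}

\begin{rem}
The same deductions apply to every set covered by Theorem \ref{sifted}. For example, there are $\gg X/(\log X)^2$ primes $p\le X$ such that $p+2$ has at most two prime factors, each exceeding $X^{1/10}$; see \cite{GT2}. So Theorems A, A$'$, B and C hold for the Chen primes, with $X/(\log X)^{2k+2}$ in place of $X/(\log X)^{k+1}$. For fixed conventional polynomials and primes with bounded gaps, see \cite{LP}.
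\end{rem}

\section{Examples concerning recurrence}

In this section we prove Theorem D. That very sparse sets can have generalized polynomial indicator functions was shown by Byszewski and Konieczny \cite{BK}. We use one explicit set of this kind.

\begin{proof}[Proof of Theorem D]
Let $D\subset2\N$ be nonempty, and put $n_l=2^{4^l}$. Allowing repetitions, write $D=\{2d_l:l\ge l_0\}$ with $l_0\ge1$ and $d_l<n_l$. Put
\[
\beta=\sum_{l\ge l_0}\frac1{n_l},\qquad\alpha=\sum_{l\ge l_0}\frac{d_l}{n_l^2}.
\]
Then $\fl{n_l\{\alpha n_l\}}=d_l$ for $l\ge l_0$.

We claim that the solutions $n\ge n_{l_0}$ of $\fl{n^3\{\beta n\}}=1$ are exactly the $n_l$. For $1\le n\le n_l^3/4$ we have $\beta n=nb_l/n_l+\xi$, where $b_l$ is odd and
\[
n/n_l^4<\xi<2n/n_l^4\le1/(2n_l).
\]
So in this range $\{\beta n\}\ge1/n_l$ if $n_l\nmid n$, while $j^4<n^3\{\beta n\}<2j^4$ if $n=jn_l$. This proves the claim for $n_l\le n\le n_l^3/4$. For $n_l^3/4<n<n_{l+1}$, the same estimate with $l+1$ in place of $l$ gives $n^3\{\beta n\}\ge n_l^5/64>2$. The claim follows. There are no solutions $n\le0$.

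If $u\in GP$ is integer-valued, then $\fl{1-\{\sqrt2u\}}$ is the indicator of its zero set. In particular, indicators of single points lie in $GP$. Hence so does the indicator $\chi$ of $\{n_l:l\ge l_0\}$. The generalized polynomial
\[
q(n)=2\fl{n\{\alpha n\}}\chi(n)+(2n+1)(1-\chi(n))
\]
is adequate, and its set of even values is $D$.

(i) By K\v r\'\i\v z \cite{Kr}, there is $D_0\subset\N$ that is a set of topological recurrence but not of measurable recurrence. Take $D=2D_0$. This set is good for every toral translation, and is not a set of recurrence. The odd integers are not a set of recurrence either. Taking a product of two systems shows that $q(\Z)$ is not one.

(ii) Take $D=\bigcup_j\{m_j,2m_j,\dots,jm_j\}$, where the $m_j$ are even and grow so fast that $|D\cap[X]|\le\log\log X$ for large $X$. Apply Szemer\'edi's theorem inside progressions of length $j$ and difference $m_j$. It shows that every set of positive upper density contains arbitrarily long progressions with difference in $D$.

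By the upper bound sieve \cite{HR}, for each $d\in[X]$ there are $O(X\log\log X/(\log X)^2)$ primes $p\le X$ with $p-d$ prime. Remove from the primes the number $2$ and every $p$ such that $p-d$ is prime for some $d\in D$. The remaining set has relative density $1$. Its differences are even and lie outside $D$, so none of them is a value of the generalized polynomial.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHM} V. Bergelson, I. J. H\aa land Knutson, R. McCutcheon, IP-systems, generalized polynomials and recurrence, \emph{Ergodic Theory Dynam. Systems} 26 (2006).
\bibitem{BHS} V. Bergelson, I. J. H\aa land Knutson, Y. Son, An extension of Weyl's equidistribution theorem to generalized polynomials and applications, \emph{Int. Math. Res. Not.} (2021).
\bibitem{BL} V. Bergelson, A. Leibman, Polynomial extensions of van der Waerden's and Szemer\'edi's theorems, \emph{J. Amer. Math. Soc.} 9 (1996).
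\bibitem{BM} V. Bergelson, R. McCutcheon, Idempotent ultrafilters, multiple weak mixing and Szemer\'edi's theorem for generalized polynomials, \emph{J. Anal. Math.} 111 (2010).
\bibitem{BK} J. Byszewski, J. Konieczny, Sparse generalised polynomials, \emph{Trans. Amer. Math. Soc.} 370 (2018).
\bibitem{CFZ} D. Conlon, J. Fox, Y. Zhao, A relative Szemer\'edi theorem, \emph{Geom. Funct. Anal.} 25 (2015).
\bibitem{Go} W. T. Gowers, Decompositions, approximate structure, transference, and the Hahn--Banach theorem, \emph{Bull. Lond. Math. Soc.} 42 (2010).
\bibitem{GT} B. Green, T. Tao, The primes contain arbitrarily long arithmetic progressions, \emph{Ann. of Math.} 167 (2008).
\bibitem{GT2} B. Green, T. Tao, Restriction theory of the Selberg sieve, with applications, \emph{J. Th\'eor. Nombres Bordeaux} 18 (2006).
\bibitem{HR} H. Halberstam, H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.
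\bibitem{KKL} N. Kravitz, B. Kuca, J. Leng, Quantitative concatenation for polynomial box norms, arXiv:2407.08636.
\bibitem{Kr} I. K\v r\'\i\v z, Large independent sets in shift-invariant graphs: solution of Bergelson's problem, \emph{Graphs Combin.} 3 (1987).
\bibitem{LW} T. H. L\^e, J. Wolf, Polynomial configurations in the primes, \emph{Int. Math. Res. Not.} (2014).
\bibitem{LSS} J. Leng, A. Sah, M. Sawhney, Improved bounds for Szemer\'edi's theorem, arXiv:2402.17995.
\bibitem{LMPP} A. Lott, \'A. Magyar, G. Petridis, J. Pintz, Polynomial configurations in dense subsets of the prime lattice, arXiv:2504.14424.
\bibitem{LP} A. Lott, N. R. Ponagandla, Polynomial progressions in the generalized twin primes, arXiv:2505.17375.
\bibitem{MTW} L. Matthiesen, J. Ter\"av\"ainen, M. Wang, Quantitative asymptotics for polynomial patterns in the primes, arXiv:2405.12190.
\bibitem{Ma} J. Maynard, Simultaneous small fractional parts of polynomials, \emph{Geom. Funct. Anal.} 31 (2021).
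\bibitem{Mc} R. McCutcheon, FVIP systems and multiple recurrence, \emph{Israel J. Math.} 146 (2005).
\bibitem{RTTV} O. Reingold, L. Trevisan, M. Tulsiani, S. Vadhan, New proofs of the Green--Tao--Ziegler dense model theorem: an exposition, arXiv:0806.0381.
\bibitem{Sc} W. M. Schmidt, \emph{Small Fractional Parts of Polynomials}, CBMS Regional Conference Series 32, Amer. Math. Soc., 1977.
\bibitem{TZ1} T. Tao, T. Ziegler, The primes contain arbitrarily long polynomial progressions, \emph{Acta Math.} 201 (2008).
\bibitem{TZ2} T. Tao, T. Ziegler, Narrow progressions in the primes, arXiv:1409.1327.
\bibitem{Wa} A. Walker, Linear inequalities in primes, \emph{J. Anal. Math.} 145 (2021).
\bibitem{Zh} Y. Zhao, An arithmetic transference proof of a relative Szemer\'edi theorem, arXiv:1307.4959.
\bibitem{ZK} P. Zorin-Kranich, A nilpotent IP polynomial multiple recurrence theorem, arXiv:1206.0287.
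\end{thebibliography}

\end{document}
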